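# One auxiliary operator suffices for CCS parallel composition, but restriction has no finite basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergstra and Klop axiomatised parallel composition finitely with two auxiliary operators, and Moller proved that at least one is needed. Aceto asked whether a single binary operator suffices. We show that it does. Our operator is in de Simone format, and it yields a finite basis for all valid equations, open or closed, for every finite set of actions and every communication function. In the GSOS format, two unary operators do as well. We then show that restriction changes the picture. With enough names, closed terms still have a finite axiomatisation, but no choice of merge operators gives a finite basis.

## 1 Introduction

**Motivation.** Hennessy and Milner [13] axiomatised strong bisimilarity on finite CCS terms using the expansion law, an infinite scheme. Bergstra and Klop [7] replaced it by finitely many equations, at the price of two auxiliary operators, the left merge and the communication merge. Moller [18] proved that some auxiliary operator is unavoidable.

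Aceto [1, Problem 8] asked whether one binary auxiliary operator can be enough. The evidence so far has been negative. The natural candidate, Hennessy's merge, fails [4]. So does every operator $f$ meeting the following three assumptions [3]:

1. its rules are in de Simone format;
2. $x\parallel y$ equals a sum of terms $f(z,z')$ with $z,z'\in\{x,y\}$;
3. the target of each rule is a variable, or a single operator applied to variables.

A second question concerns open terms. An axiomatisation is *ground-complete* if it proves all valid closed equations, and a *basis* if it proves all valid equations. With the two merges of Bergstra and Klop, finite bases are known for CCS without restriction and relabelling [5], and for CCS with these operators but without communication [6]. The combination of restriction with communication was left open there.

**Contributions.** We answer the first question, and the second for the calculus without relabelling.

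- **(a)** One binary operator, satisfying assumptions 1 and 3, gives a finite ground-complete axiomatisation (Theorem 3.2). By Moller's theorem, one is the minimum.
- **(b)** The same operator gives a finite basis, for every finite set of actions and every communication function (Theorem 4.5). With at least three actions, it can be traded for two unary GSOS operators (Theorem 4.6).
- **(c)** CCS with restriction and at least 253 names has no finite basis, whichever merges are added (Theorem 5.1). This covers the left merge, the communication merge, Hennessy's merge and our operator.

*Remark.* Result (c) does not cover relabelling or small sets of names.

The notion of admissibility comes from Hirschowitz and Lafont's account of auxiliary functions on syntax [14]. An operation defined by structural recursion is pushed through the basic constructors until it gets stuck on a variable. Closed terms leave nothing stuck, so the extension is *admissible*: the initial model does not change. Two of our constructions resemble this pattern.

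1. We choose an operator that recurses on both arguments. An argument that should stay idle is hidden under a prefix, which the recursion removes.
2. We treat stuck subterms as tokens decorating transitions. This describes the free algebras, and it also drives the negative result.

**Plan.** Section 2 recalls processes and admissibility. Section 3 proves (a), Section 4 proves (b), and Section 5 proves (c). Section 6 concludes.

**Related work.** The closest work is [3] for (a), [5] for (b), and [6] for (c). We know of no earlier positive answer to Aceto's question. Obtaining asynchrony from a synchronous product and idle steps is an idea of Milner [15], developed by de Simone [9]. Here no idle action is added to the calculus. Deriving equations from rules goes back to [2]. Separating normal forms by prime processes of large branching degree is the technique of [17, 5], and unique factorisation is due to Milner and Moller [16].

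We borrow the terminology of [14] but none of its theorems, which concern free syntax and recursion on one argument.

**Notation and prerequisites.** We fix a finite set $A$ of actions, an element $\tau\in A$, and a *communication function* $\gamma$, that is, a commutative and associative partial operation on $A$. In *CCS*, $A$ consists of $\tau$, names $\alpha$ and conames $\bar\alpha$, and $\gamma$ is defined only by $\gamma(\alpha,\bar\alpha)=\gamma(\bar\alpha,\alpha)=\tau$. Empty sums denote $0$, and prefixing binds tightest.

## 2 Processes and admissible extensions

### 2.1 Processes

Let $\mathcal P$ be the least set whose elements are the finite subsets of $A\times\mathcal P$. This is the set of finite processes modulo strong bisimilarity. We write $p\xrightarrow{\mu}p'$ for $(\mu,p')\in p$. The *depth* $|p|$ is the length of a longest sequence of moves from $p$.

The *basic* operators are $0=\emptyset$, $p+q=p\cup q$ and $\mu.p=\{(\mu,p)\}$.

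**Definition 2.1.** A *merge* is a binary operator $f$ specified by rules of the forms

$$\frac{x\xrightarrow{\mu}x'}{f(x,y)\xrightarrow{\lambda}x'\parallel y}\qquad \frac{y\xrightarrow{\nu}y'}{f(x,y)\xrightarrow{\lambda}x\parallel y'}\qquad \frac{x\xrightarrow{\mu}x'\quad y\xrightarrow{\nu}y'}{f(x,y)\xrightarrow{\lambda}x'\parallel y'}.$$

*Parallel composition* $\parallel$ is the merge having all rules of these forms with, respectively, $\lambda=\mu$, $\lambda=\nu$ and $\lambda=\gamma(\mu,\nu)$.

Merges are de Simone operators. The left merge keeps the first family of rules of $\parallel$, the communication merge keeps the third, and Hennessy's merge keeps both.

The rules define each merge on $\mathcal P$ by recursion on depth. Closed terms are bisimilar exactly when they have the same value. An equation is *valid* if it holds in $\mathcal P$ under every valuation.

Induction on depth shows that $(\mathcal P,\parallel,0)$ is a commutative monoid and that $|p\parallel q|=|p|+|q|$. A process is *prime* if it is nonzero and is not a parallel composition of two nonzero processes.

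**Lemma 2.2.** Every process is a parallel composition of a unique multiset of primes.

*Proof.* See Appendix A. ∎

### 2.2 Admissibility

Let (A) consist of the equations

$$x+y=y+x,\qquad (x+y)+z=x+(y+z),\qquad x+x=x,\qquad x+0=x.$$

Let $S$ be the monad of basic terms modulo (A), so that $S\emptyset\cong\mathcal P$. A theory $E\supseteq(\mathrm A)$ over a larger signature gives a monad $S_E$ and a morphism $S\to S_E$. As in [14], this morphism is *admissible* if it is bijective at $\emptyset$.

**Lemma 2.3.** Suppose that the equations of $E$ are valid. Then the following are equivalent:

1. every closed term is provably equal to a closed basic term;
2. $S\to S_E$ is admissible;
3. $E$ is ground-complete.

*Proof.* The composite $S\emptyset\to S_E\emptyset\to\mathcal P$ is bijective. Statement 1 says that the first map is surjective, and statement 3 that the second is injective. Each holds exactly when the first map is bijective. ∎

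## 3 The lockstep merge

### 3.1 On three actions

Take CCS with actions $a,\bar a,\tau$. Consider an operator $\diamond$ whose two arguments must move together, after which they run in parallel. Two kinds of joint move are allowed:

- any action $\mu$ on the left with $\tau$ on the right, producing $\mu$;
- the same action on both sides, producing $\tau$.

In $x\diamond\tau.y$, the prefix supplies the right-hand move, so $y$ stays idle. This term is the left merge of $x$ and $y$.

The term $x\diamond a.0$ keeps the $a$-moves of $x$ and renames them to $\tau$. Two such selections can be combined by $\diamond$ again. Hence

$$x\parallel y= x\diamond\tau.y+y\diamond\tau.x+(x\diamond a.0)\diamond(y\diamond\bar a.0)+(x\diamond\bar a.0)\diamond(y\diamond a.0).$$

Since both arguments always move, $\diamond$ distributes over $+$ on both sides. It can therefore be eliminated by structural recursion.

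*Remark.* There is no conflict with [3], because $\diamond$ violates assumption 2. For $x=\tau.\tau.0$ and $y=0$, the process $x\diamond x$ has depth 3 and the other three candidate summands vanish, whereas $x\parallel y$ has depth 2.

### 3.2 The general case

Define a partial operation on $A$ by $\mu/\tau=\mu$ and $\mu/\mu=\tau$, undefined otherwise.

**Definition 3.1.** The *lockstep merge* is given by the rules

$$\frac{x\xrightarrow{\mu}x'\qquad y\xrightarrow{\nu}y'}{x\diamond y\xrightarrow{\mu/\nu}x'\parallel y'}\qquad(\mu/\nu\text{ defined}).$$

We use the abbreviations

$$\mathbf 1=\tau.0,\qquad \partial_\tau x=\mathbf 1\diamond x,\qquad \partial_\mu x=x\diamond\mu.0\ \ (\mu\ne\tau),\qquad \langle\mu\rangle x=\mu.0\diamond x.$$

The rules give, for every $\mu$,

$$\partial_\mu p=\{(\tau,p')\mid p\xrightarrow{\mu}p'\}.\tag{1}$$

If all initial moves of $p$ and $q$ are labelled $\tau$, they also give

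$$\langle\mu\rangle p=\{(\mu,p')\mid p\xrightarrow{\tau}p'\},\qquad p\diamond q=\{(\tau,p'\parallel q')\mid p\xrightarrow{\tau}p',\ q\xrightarrow{\tau}q'\}.\tag{2}$$

Let $E_0$ consist of (A) and the following finitely many equations.

- **(L)** $(x+y)\diamond z=x\diamond z+y\diamond z$ and $0\diamond z=0$.
- **(R)** $z\diamond(x+y)=z\diamond x+z\diamond y$ and $z\diamond 0=0$.
- **(P)** $\mu.x\diamond\nu.y=(\mu/\nu).(x\parallel y)$ if $\mu/\nu$ is defined, and $\mu.x\diamond\nu.y=0$ otherwise.
- **(U)** $x\parallel0=x$ and $0\parallel x=x$.
- **(X)** $x\parallel y=x\diamond\tau.y+y\diamond\tau.x+\sum_{\gamma(\mu,\nu)=\lambda}\langle\lambda\rangle(\partial_\mu x\diamond\partial_\nu y)$.

**Theorem 3.2.** Over the basic operators, $\parallel$ and $\diamond$, the theory $E_0$ is valid and ground-complete.

*Proof.* Equations (L), (R), (P) and (U) are immediate from the rules. By (1), (2) and commutativity of $\parallel$, the three parts of (X) give exactly the three families of moves of $x\parallel y$.

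Let $s=\sum_i\mu_i.s_i$ and $t=\sum_j\nu_j.t_j$, with arbitrary terms $s_i,t_j$. From (L), (R) and (P) we derive

$$s\diamond t=\sum_{\mu_i/\nu_j\text{ defined}}(\mu_i/\nu_j).(s_i\parallel t_j).\tag{3}$$

With (U), this gives $\partial_\mu s=\sum_{\mu_i=\mu}\tau.s_i$. Applying (3) and (U) to each part of (X), we get

$$s\parallel t=\sum_i\mu_i.(s_i\parallel t)+\sum_j\nu_j.(t_j\parallel s)+\sum_{\gamma(\mu_i,\nu_j)=\lambda}\lambda.(s_i\parallel t_j).\tag{4}$$

Every closed basic term has the shape of $s$ modulo (A). By (4) and induction on the sum of depths, the parallel composition of two closed basic terms is provably basic. By (3), so is their lockstep merge. Structural induction now gives condition 1 of Lemma 2.3. ∎

### 3.3 Application: the other operators of CCS, and branching bisimilarity

**Corollary 3.3.** Recursion-free CCS over finitely many names, with restriction and relabelling, has a finite ground-complete axiomatisation with $\diamond$ as its only auxiliary operator.

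*Proof.* There are finitely many restrictions and relabellings. Add the usual equations pushing each through $0$, $+$ and prefixes. Lemma 2.3 still applies. ∎

**Corollary 3.4.** For CCS with $\diamond$, the theory $E_0$ together with the equations $\mu.(\tau.(x+y)+x)=\mu.(x+y)$ is ground-complete for rooted branching bisimilarity.

*Proof.* Rooted branching bisimilarity matches initial moves exactly, up to branching bisimilarity of their targets. The latter relation is preserved by CCS parallel composition, so the rooted one is preserved by $\diamond$. Thus the axioms are sound. By Theorem 3.2 it remains to treat closed basic terms, for which (A) and the added equations are complete [11]. ∎

## 4 Benign equations

An equation is called *benign* in [14] when it holds in the initial model. By Theorem 3.2, the benign equations of $E_0$ are the valid ones. We now generate all of them from finitely many.

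### 4.1 On a single variable

The recursion gets stuck on a variable $x$, but only through the terms $\partial_\mu x$, because $x=\sum_\mu\langle\mu\rangle\partial_\mu x$ is valid. By (2), these stuck terms commute and associate under $\diamond$.

A summand of a normal form should therefore consist of an action, a multiset of stuck terms, and a continuation. Such a normal form is a process whose moves carry tokens.

### 4.2 Decorated processes

**Definition 4.1.** Let $G$ be a finite set of *tokens*. A *weight* is a finite multiset over $G$, written multiplicatively. The set $\mathcal D(G)$ is the least set whose elements are the finite sets of triples $(\mu,w,p)$, with $\mu\in A$, $w$ a weight and $p\in\mathcal D(G)$.

Operators act on $\mathcal D(G)$ by the same rules as before. A prefix has empty weight, and the conclusion of any other rule carries the product of the weights of its premises.

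In CCS, the restriction $p\backslash H$ by a set $H$ of names blocks $\alpha$ and $\bar\alpha$ for $\alpha\in H$, and persists after each move.

**Proposition 4.2.** Every valid equation over the basic operators and any merges holds in $\mathcal D(G)$. In CCS, the equation may also involve restrictions.

We first construct primes to stand for tokens. Let $\tau^j$ be the chain of $j$ moves labelled $\tau$, and put $P_k=\tau^1+\dots+\tau^k$.

**Lemma 4.3.** For $k\ge3$, the process $P_k$ is prime. For every $r$, the process $P_k\parallel r$ has at least $k$ moves.

*Proof.* The processes $\tau^{j-1}\parallel r$, for $1\le j\le k$, have distinct depths. This proves the second claim.

Suppose $P_k=p\parallel q$ with $p,q\ne0$. All moves reachable from $p$ or $q$ are labelled $\tau$. The move $P_k\to0$ must be a communication, so $p\to0$, $q\to0$, and $\gamma(\tau,\tau)$ is defined.

Since $k\ge3$, we may assume $|p|\ge2$, and choose $p\to p'\to p''$. Then $p'\parallel q$ is a successor of $P_k$, hence a chain. But it moves both to $p''\parallel q$ and to $p''\parallel0$, which have different depths. This is a contradiction. ∎

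*Proof of Proposition 4.2.* Fix a valuation in $\mathcal D(G)$. Let $\mathcal S$ be the finite set of decorated processes reachable from the values of the two sides. Let $W\ge2$ bound the number of moves of each element of $\mathcal S$.

Choose distinct integers $k(g)>W$ for $g\in G$. For a weight $w$, let $P_w$ be the parallel composition of the $P_{k(g)}$ for $g$ in $w$, with multiplicity. Define $h\colon\mathcal D(G)\to\mathcal P$ by

$$h(p)=\{(\mu,\ P_w\parallel h(p'))\mid(\mu,w,p')\in p\}.$$

*The map $h$ is a homomorphism.* This is clear for basic operators. For merges, it follows by induction on depth from the commutative monoid laws of $\parallel$. For restriction, we also use $(P_w\parallel z)\backslash H=P_w\parallel(z\backslash H)$. This holds because, in CCS, $\tau$ is never blocked and never communicates.

*The map $h$ is injective on $\mathcal S$.* For $p\in\mathcal S$, the process $h(p)$ has at most $W$ moves. By Lemma 4.3, none of the primes $P_{k(g)}$ divides it. Now let $h(p)=h(q)$ with $p,q\in\mathcal S$, and let $(\mu,w,p')\in p$. There is $(\mu,w',q')\in q$ such that

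$$P_w\parallel h(p')=P_{w'}\parallel h(q').$$

Lemma 2.2 gives $w=w'$ and $h(p')=h(q')$. By induction on depth, $p'=q'$. Thus $p\subseteq q$, and symmetrically $q\subseteq p$.

By validity, the two sides have the same image under $h$. They are therefore equal. ∎

### 4.3 A finite basis

Let $E_1$ consist of $E_0$ and the following equations.

- **(D)** $x=\sum_\mu\langle\mu\rangle\partial_\mu x$.
- **(S)** $\partial_\tau\partial_\mu x=\partial_\mu x$.
- **(C)** $\partial_\tau x\diamond\partial_\tau y=\partial_\tau y\diamond\partial_\tau x$.
- **(M)** $(\partial_\tau x\diamond\partial_\tau y)\diamond\partial_\tau z=\partial_\tau x\diamond(\partial_\tau y\diamond\partial_\tau z)$.
- **(T)** $(\langle\mu\rangle\partial_\tau x)\diamond(\langle\nu\rangle\partial_\tau y)$ equals $\langle\mu/\nu\rangle(\partial_\tau x\diamond\partial_\tau y)$ if $\mu/\nu$ is defined, and $0$ otherwise.

All are valid by (1) and (2).

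Call a term $u$ *silent* if $E_1\vdash\mathbf 1\diamond u=u$. Every $\partial_\mu t$ is silent by (S), and every $\tau.t$ by (P) and (U). For silent $u,v$, equation (M) gives
$$\mathbf 1\diamond(u\diamond v)=(\mathbf 1\diamond u)\diamond v=u\diamond v.$$
So, modulo $E_1$, silent terms form a commutative monoid under $\diamond$, with unit $\mathbf 1$.

Fix a finite set $X$ of variables and take $G=X\times A$. We read the token $(x,\mu)$ as the term $\partial_\mu x$, and a weight as the corresponding $\diamond$-product. Put

$$[\mu,w,t]=\langle\mu\rangle(w\diamond\tau.t),\qquad N(p)=\sum_{(\mu,w,p')\in p}[\mu,w,N(p')]\quad\text{for }p\in\mathcal D(G).$$

Up to provable equality, $N(p)$ does not depend on the order of summands or factors.

**Lemma 4.4.** Every term over $X$ is provably equal in $E_1$ to some $N(p)$.

*Proof.* The following equations are derivable:

$$\mu.t=[\mu,\mathbf 1,t],\qquad x=\sum_\mu[\mu,\partial_\mu x,0],\tag{5}$$

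$$[\mu,w,s]\diamond[\nu,w',t]=\begin{cases}[\mu/\nu,\ ww',\ s\parallel t]&\text{if }\mu/\nu\text{ is defined},\\0&\text{otherwise}.\end{cases}\tag{6}$$

The first uses (P) and (U), and the second uses (D). The third uses (T), the monoid laws on silent terms, and $\tau.s\diamond\tau.t=\tau.(s\parallel t)$.

By (5), (6) and (U), the term $\partial_\nu[\mu,w,s]$ equals $[\tau,w,s]$ if $\mu=\nu$, and $0$ otherwise. Likewise, $\langle\lambda\rangle[\tau,w,s]=[\lambda,w,s]$.

Let $s=\sum_i[\mu_i,w_i,s_i]$ and $t=\sum_j[\nu_j,w'_j,t_j]$ be normal forms. Then (X), (L) and (R) give

$$s\parallel t=\sum_i[\mu_i,w_i,s_i\parallel t]+\sum_j[\nu_j,w'_j,t_j\parallel s]+\sum_{\gamma(\mu_i,\nu_j)=\lambda}[\lambda,w_iw'_j,s_i\parallel t_j].$$

By induction on the sum of depths, normal forms are closed under $\parallel$, up to provable equality. They are closed under $\diamond$ by (6) and distributivity, under prefixes by (5), and under $+$ by (A). They include $0$ and, by (5), the variables. ∎

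**Theorem 4.5.** The finite theory $E_1$ is a basis for the valid equations over the basic operators, $\parallel$ and $\diamond$.

*Proof.* Let $s=t$ be valid. By Lemma 4.4, $E_1$ proves $s=N(p)$ and $t=N(q)$ for some $p,q$. Then $N(p)=N(q)$ is valid, so it holds in $\mathcal D(G)$ by Proposition 4.2. Use the valuation

$$x\mapsto\{(\mu,(x,\mu),0)\mid\mu\in A\}.$$

A weight $w$, read as a term, evaluates to $\{(\tau,w,0)\}$. By induction, $N(p)$ evaluates to $p$ and $N(q)$ to $q$. Hence $p=q$, and $E_1\vdash s=t$. ∎

### 4.4 Application: unary operators

Suppose $A=\{a_0,\dots,a_{n-1}\}$ with $n\ge3$ and $a_0=\tau$, indices being taken modulo $n$. Consider two unary operators with the rules

$$\frac{x\xrightarrow{a_i}x'}{\mathsf r(x)\xrightarrow{a_{i+1}}x'}\qquad \frac{x\xrightarrow{a_0}x'}{\mathsf u(x)\xrightarrow{a_0}x'}\qquad \frac{x\xrightarrow{a_1}x'\quad x\xrightarrow{a_2}x''}{\mathsf u(x)\xrightarrow{a_1}x'\parallel x''}.$$

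These are GSOS rules [8] without negative premises. The last one is not in de Simone format, since it tests its argument twice.

**Theorem 4.6.** The language of basic operators, $\parallel$, $\mathsf r$ and $\mathsf u$ has a finite basis.

*Proof.* The following equations are valid:

$$\mathsf r(x)=\sum_i\langle a_{i+1}\rangle\partial_{a_i}x,\qquad \mathsf u(x)=\partial_{a_0}x+\langle a_1\rangle(\partial_{a_1}x\diamond\partial_{a_2}x).$$

Conversely, $\mathsf u(x)$ has no initial $a_2$-move, so $\mathsf u(\mathsf u(x))=\partial_\tau x$ is valid. Thus $d_i(x)=\mathsf u(\mathsf u(\mathsf r^{n-i}(x)))$ denotes $\partial_{a_i}x$, and

$$x\diamond y=\sum_{a_i/a_j=a_k}\mathsf r^{k+n-1}\bigl(\mathsf u(\mathsf r(d_i(x))+\mathsf r^2(d_j(y)))\bigr).$$

These definitions give meaning-preserving translations: $\psi$ eliminates $\mathsf r$ and $\mathsf u$, and $\varphi$ eliminates $\diamond$. Both commute with substitution.

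Take as axioms $\varphi(E_1)$, together with $\mathsf r(x)=\varphi\psi(\mathsf r(x))$ and $\mathsf u(x)=\varphi\psi(\mathsf u(x))$. They prove $t=\varphi\psi(t)$ for all $t$. If $s=t$ is valid, then $E_1\vdash\psi(s)=\psi(t)$. Translating this derivation by $\varphi$ concludes. ∎

## 5 Restriction

In this section we work in CCS. The language consists of the basic operators, $\parallel$, all restrictions, and any further merges.

**Theorem 5.1.** If there are at least 253 names, this language has no finite basis.

The proof writes one ring of processes as a term in two ways, corresponding to two triangulations of a polygon. Conflicts between names prevent bounded equations from turning one into the other.

### 5.1 A rigid polygon

For $n\ge3$, consider the polygon with $m=2n+4$ vertices, in the cyclic order

$$L,\ U_0,\dots,U_n,\ R,\ V_n,\dots,V_0.$$

Declare the following pairs *compatible*, and no others:

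- $U_i,U_j$, and also $V_i,V_j$, when $i-j\equiv\pm1\pmod 6$;
- $U_i,V_j$ when $j-i\not\equiv1\pmod 3$;
- $L$ with each of $U_0,V_0,V_1,V_2$;
- $R$ with each of $V_n,U_n,U_{n-1},U_{n-2}$.

The endpoints of every side are compatible. A triangulation is *compatible* if the endpoints of each of its diagonals are. A *rung* is a diagonal $U_iV_j$, and its *class* is $\lfloor(j-i+1)/3\rfloor$.

**Lemma 5.2.**

1. No four vertices are pairwise compatible.
2. A compatible triangulation has at least $2n-3$ rungs, all of the same class.
3. There are compatible triangulations $T_0$ and $T_1$ whose rungs have class 0 and 1, respectively.

*Proof.* (1) By parity, no three $U$'s and no three $V$'s are pairwise compatible. Two compatible $U$'s and two compatible $V$'s give differences $j-i$ covering all residues modulo 3, so some pair among them is incompatible. The four vertices compatible with $L$ split into the incompatible pairs $U_0,V_1$ and $V_0,V_2$. Those compatible with $R$ split into $V_n,U_{n-1}$ and $U_n,U_{n-2}$. So neither $L$ nor $R$ belongs to a compatible set of four.

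(2) A diagonal between two $U$'s would cut off a polygon containing a triangle of pairwise compatible $U$'s, which is impossible. The same holds for $V$'s. At most four diagonals meet $L$ or $R$. So at least $2n-3$ of the $2n+1$ diagonals are rungs.

The region between consecutive rungs contains no diagonal, so it is a triangle. Their values of $j-i$ therefore differ by 1. Since neither value is 1 modulo 3, their classes agree.

(3) For $T_0$, take all rungs with $j-i\in\{-1,0\}$. For $T_1$, take all rungs with $j-i\in\{2,3\}$, together with $LV_1$, $LV_2$, $RU_{n-1}$ and $RU_{n-2}$. ∎

Give individual colours to $L$, $R$ and the eight vertices compatible with them. Colour every other vertex by its letter and its index modulo 6. This uses at most 22 colours, and compatibility depends only on colours.

Allot one name to each unordered pair of incompatible colours, including pairs of equal colours. At most $22\cdot23/2=253$ names are needed. Let $\Lambda(e)$ be the set of names whose pair contains the colour of the vertex $e$. Then two vertices are compatible exactly when their sets $\Lambda$ are disjoint.

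Two sides are *$\alpha$-linked* if they meet at a vertex $e$ with $\alpha\in\Lambda(e)$. Assign a variable $x_s$ to each side $s$, and fix a root side $s_0$. For a compatible triangulation $T$, build a term $C_T$ as follows.

- A side $s$ with endpoints $e,e'$ gives the term $C_s$, obtained by restricting $x_s$ on all names outside $\Lambda(e)\cup\Lambda(e')$.
- Each triangle has one edge $d$ facing the root. Its other edges $d_1,d_2$ meet at a vertex $e''$. The triangle gives the term $(C_{d_1}\parallel C_{d_2})\backslash\Lambda(e'')$, which we call $C_d$ if $d$ is a diagonal and $D$ if $d=s_0$.
- Finally, $C_T=(C_{s_0}\parallel D)\backslash(\Lambda(e)\cup\Lambda(e'))$, where $e,e'$ are the endpoints of $s_0$.

**Lemma 5.3.** The equation $C_{T_0}=C_{T_1}$ is valid.

*Proof.* Consider the term built for an arc with endpoints $e,e'$. By induction, its visible moves are those of its first component on names in $\Lambda(e)$ and those of its last component on names in $\Lambda(e')$. The induction step uses the disjointness of the three sets $\Lambda$ of a triangle.

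Hence the moves of $C_T$ are exactly the $\tau$-moves of single components and the communications on $\alpha$ between $\alpha$-linked components. Each move leaves the context $C_T$ unchanged. This description does not depend on $T$. ∎

### 5.2 Runs and cuts

Call a term $t$ over the variables $x_s$ a *ring term* if $t=C_{T_0}$ is valid. Let $\hat t$ be obtained by substituting $\tau.z_s$ for each $x_s$, where the $z_s$ are fresh variables without moves.

A *run* of $t$ is a maximal sequence of transitions from $\hat t$, together with their derivations. Setting all $z_s$ to $0$ makes $\hat t$ equal to $\tau^m$. So every run has exactly $m$ steps.

When a run consumes one of the substituted prefixes $\tau.z_s$, we say that it *emits* $s$. For a subterm occurrence $\pi$ in $\hat t$, let $I(\pi)$ be the set of sides emitted below $\pi$. The nonempty sets $I(\pi)$ are the *cuts* of the run. The *boundary* of a cut is the set of vertices with exactly one incident side in it.

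**Lemma 5.4.** A run of a ring term emits each side exactly once. The boundaries of its cuts, other than the full cut, are the sides and diagonals of a compatible triangulation.

*Proof.* Let $t'$ be the final term of the run. By the form of the rules, each emitted $z_s$ has only parallel compositions and restrictions above it in $t'$. The cuts are the nonempty sets of emitted sides of subterms of $t'$. All other occurrences of the $z_s$ are still guarded, so their values do not affect initial actions.

The run persists under any valuation of the $z_s$. We use three valuations, setting unmentioned variables to $0$.

1. Put $z_s=\tau.0$. Then $\hat t$ has value $\tau^{m+1}$, so $t'$ has value $\tau^1$. But $t'$ has value $\tau^k$, where $k$ is the number of emissions of $s$. Hence $k=1$.
2. Put $z_s=\mu.0$ with $\mu\ne\tau$. Then $\hat t$ has value $\tau^m$, so $t'$ has no move. Thus this action can neither escape nor communicate with the remaining subterms of $t'$.
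3. Put $z_s=\alpha.0$ and $z_{s'}=\bar\alpha.0$, with $s\ne s'$. Then $\hat t$ has value $\tau^{m+1}$ if $s,s'$ are $\alpha$-linked, and $\tau^m$ otherwise. By the second test, the only possible move of $t'$ is a communication between the two emitted variables.

So $s,s'$ are $\alpha$-linked exactly when no restriction on $\alpha$ lies between either emitted variable and their lowest common ancestor.

We claim that the boundary of a cut $I$ is pairwise compatible. Otherwise it contains distinct vertices $e,e'$ with some $\alpha\in\Lambda(e)\cap\Lambda(e')$. Let $s,s'\in I$ be the sides incident with them. These sides are distinct, since the endpoints of a side are compatible.

Each of $s,s'$ is $\alpha$-linked to a side outside $I$. So neither emitted variable lies under a restriction on $\alpha$ within the subterm defining $I$. Hence $s$ and $s'$ are $\alpha$-linked to each other. Their common vertex is not $e$, because $e$ is on the boundary. Thus both endpoints of $s$ carry $\alpha$, a contradiction.

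Boundaries have even size. By Lemma 5.2(1), every proper cut therefore has two boundary vertices, and is an arc. The cuts form a binary tree whose leaves are the $m$ sides. Suppressing its root leaves $m-3$ internal edges. They give distinct diagonals, which do not cross because cuts are nested or disjoint. These diagonals form a compatible triangulation. ∎

By Lemma 5.2(2), each run thus has a well-defined *class*, that of its rungs. Every run of $C_{T_0}$ has class 0, and every run of $C_{T_1}$ has class 1.

### 5.3 Bounded equations preserve the class

**Lemma 5.5.** Let $\ell=r$ be valid, with fewer than $2n-3$ operator occurrences in $r$. Let $K[\sigma\ell]$ and $K[\sigma r]$ be ring terms, for a context $K$ and a substitution $\sigma$. If $K[\sigma r]$ has a run of class $c$, then so does $K[\sigma\ell]$.

*Proof.* Fix such a run. It has at least $2n-3$ distinct cuts whose boundaries are rungs. So one of them, say $I=I(\pi)$, comes from an occurrence $\pi$ that is not an operator of the pattern $r$. It suffices to find a run of $K[\sigma\ell]$ with the same cut $I$.

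The derivations in the context depend only on the labels of the moves made by the hole. We may therefore replace those moves by any sequence with the same labels. The resulting sequence has $m$ steps, so it is again a run.

*Case 1: $\pi$ belongs to the context.* Take the sides as tokens. Interpret each variable $v$ of the equation as the unfolding of $\widehat{\sigma(v)}$, each move being weighted by the sides it emits. By Proposition 4.2, $\ell$ and $r$ have the same value. So $\widehat{\sigma\ell}$ can reproduce the moves of the hole with the same labels and emissions. In the resulting run, $I(\pi)$ is unchanged.

*Case 2: $\pi$ lies in a copy of $\widehat{\sigma(v)}$, for a variable $v$ of $r$.* Use two tokens, $\star$ and $\dagger$. Interpret $v$ as the unfolding of $\widehat{\sigma(v)}$, keeping track of the set of sides emitted so far below the position of $\pi$. A move has weight $\star$ if this set becomes $I$, weight $\dagger$ if it grows from $I$ to a larger set, and empty weight otherwise. Interpret the other variables by their unfoldings with empty weights.

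In the given run, each side is emitted once, so only the chosen copy ever reaches $I$. The moves of the hole therefore have total weight $\star$. By Proposition 4.2, $\widehat{\sigma\ell}$ has a sequence of moves with the same labels and the same total weight. In that sequence, some copy of $\widehat{\sigma(v)}$ reaches $I$ and never leaves it. Hence $I$ is a cut of the resulting run. ∎

*Proof of Theorem 5.1.* Let $E$ be a finite set of valid equations. Choose $n$ such that every side of an equation in $E$ has fewer than $2n-3$ operator occurrences.

A derivation of $C_{T_0}=C_{T_1}$ from $E$ would be a sequence of replacements $K[\sigma\ell]\to K[\sigma r]$, with $\ell=r$ or $r=\ell$ in $E$. Substitute $0$ for every variable other than the $x_s$, so that all terms in the sequence are ring terms. Applying Lemma 5.5 backwards along the sequence, we obtain a run of $C_{T_0}$ of class 1. This is impossible. Hence $E$ misses the valid equation of Lemma 5.3. ∎

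## 6 Conclusion and perspectives

One binary auxiliary operator is enough to axiomatise CCS parallel composition finitely, and it even yields a finite basis. The obstruction found in [3] depends on requiring that this operator be applied to bare variables. Restriction preserves the result for closed terms but, with enough names, destroys it for open terms.

Three questions remain.

- What is the least number of names for which Theorem 5.1 holds? We have not tried to optimise it.
- Does relabelling restore a finite basis? It removes the conflicts between names on which our polygon relies. The question then resembles that of finitely presenting graphs of bounded treewidth [10].
- Can finitely many unary de Simone operators replace $\diamond$, as two unary GSOS operators can?

## A Proof of Lemma 2.2

We follow the argument of [16], checking that it works for any $\gamma$. Factorisations exist because depth is additive.

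Call a move *tight* if it lowers depth by exactly one. Every nonzero process has a tight move. A communication lowers depth by at least two, so the tight moves of a product are exactly the tight moves of its single factors.

Let $p$ have minimal depth among processes with two factorisations. List the primes of depth at most $|p|$ as $Q_1,Q_2,\dots$, in order of nondecreasing depth. Let $(k_i)$ and $(l_i)$ be the two exponent sequences of $p$. Let $d$ be the largest index where they differ, say with $k_d>l_d$.

A tight move of a factor $Q_j$ lowers exponent $j$ by one and leaves higher exponents unchanged. Its target has a unique factorisation, by minimality. Each tight move of $p$ must arise from both factorisations. We distinguish three cases.

1. *Some $j<d$ has $k_j>0$.* Make a tight move in $Q_j$. The matching move in the second factorisation leaves exponents above $d$ unchanged, so it occurs at an index at most $d$. Its target has exponent at most $l_d$ at $d$, whereas that exponent is $k_d$. This is a contradiction.

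2. *Some $j>d$ has $k_j>0$.* Choose a tight successor $q$ of $Q_j$ whose exponent at $d$ is maximal, and make that move in the first factorisation. The matching move must also occur in $Q_j$, since $j$ is the largest index whose exponent changes. As $l_d<k_d$, it leads to a tight successor of $Q_j$ with a larger exponent at $d$ than $q$. This contradicts the choice of $q$.

3. *The first factorisation is $Q_d^{k_d}$.* Then $k_d\ge2$, since a prime has only one factorisation. Every tight successor of $p$ has exponent $k_d-1$ at $d$. By additivity of depth, $l_j>0$ for some $j<d$. A tight move in $Q_j$ shows that $l_d=k_d-1\ge1$. A tight move in a factor $Q_d$ of the second factorisation then gives exponent $k_d-2$ at $d$, a contradiction. ∎
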